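# U-statistics indexed by a random walk: a transfer theorem and the exact conditions for a Lévy sheet limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke, Pène and Wendler gave sufficient conditions for a heavy-tailed U-statistic of order two, sampled along a random walk, to converge to an integral of a stable Lévy sheet. For transient and critical walks they obtained only finite-dimensional convergence. We prove functional convergence in all regimes, for kernels of every order, and we replace their conditions by necessary and sufficient ones. The main step is a transfer theorem with no moment or tail assumption: convergence of ordinary block U-statistics implies functional convergence along the walk.

## 1. Previous results and what is new

Let $S$ be a random walk on $\mathbb Z^d$ and let $(\xi_x)$ be an independent i.i.d. scenery. Franke, Pène and Wendler [FPW1] study $U_n=\sum_{i,j\le n}h(\xi_{S_i},\xi_{S_j})$. Their kernel is symmetric, vanishes on the diagonal, is suitably centred, and satisfies $P(\pm h>z)\sim c_\pm z^{-\beta}$ with $0<\beta<2$. They also assume:

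- **(F1)** For some $\kappa>3\beta/4$,
$$P(|h(\xi_1,\xi_2)|\ge z,\ |h(\xi_1,\xi_3)|\ge z')\le C\big((1\vee z)(1\vee z')\big)^{-\kappa}.$$
- **(F2)** If $\beta\ge4/3$, then $|E[\mathbf h_M(\xi_1,\xi_2)\mathbf h_{M'}(\xi_1,\xi_3)]|\le C(MM')^{-\kappa'}$ for some $\kappa'>3\beta/4-1$. Here $\mathbf h_M=h1_{|h|\le M}+\frac{\beta}{\beta-1}(c_+-c_-)M^{1-\beta}$.

Their limits are integrals of a stable Lévy sheet. Convergence is finite-dimensional if $S$ is transient, or is in the normal domain of attraction of a stable law of index $\alpha=d$. It is functional if $\alpha>d=1$. To my knowledge this remains the best result of its kind. The case $S_n=n$ goes back to Dabrowski, Dehling, Mikosch and Sharipov [DDMS].

Other kernels have been treated separately:

- Kernels of order two with finite fourth moments are treated in [CG, GL].
- Kernels of order two whose linear Hoeffding term dominates are treated in [FPW2].
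- Order one is the random walk in random scenery [KS, CGP]. For transient and critical walks, $M_1$ convergence is known when $\beta\neq1$; see the summary in [FPW1]. For critical walks and $\beta<2$, $J_1$ tightness fails [CGP, Theorem 1].

This paper adds the following.

1. A transfer theorem, with a converse, for arbitrary kernels of any order (Theorem 1). It also covers kernels whose large values cluster.
2. Functional convergence for transient and critical walks, including $\beta=1$.
3. Necessary and sufficient conditions for a Lévy sheet limit, given the marginal tails (Theorem 2 and Corollary 3).
4. A larger class of walks, including every planar walk not confined to a line, without any assumption on its steps.

## 2. Results

### Setting

Fix $m\ge1$. Let $h_r$, $r\in\mathbb N$, be symmetric measurable real functions of $m$ scenery values. The main example is $h_r=h/b_r$. Write $[k]=\{1,\dots,k\}$. The letters $I,I'$ always denote $m$-element sets. For a finitely supported function $w$ on the sites, put
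$$Q_r(w)=\sum_I h_r(\xi_I)\prod_{x\in I}w(x).$$

Take the sites to be $\mathbb Z$ for the moment. The ordinary U-statistic is $H_r(k)=\sum_{I\subset[k]}h_r(\xi_I)$. A *step function* is a linear combination of indicators of bounded intervals $(a,b]$. For such $f$, let $W_r(f)=Q_r(f(\cdot/r))$. Thus $W_r(1_{(0,t]})=H_r(\lfloor rt\rfloor)$. Our basic condition involves no walk.

**(C)** The finite-dimensional distributions of $W_r$, indexed by step functions, converge to those of a process $W$.

Let $S_0=0$, $N_k(x)=\#\{1\le i\le k:S_i=x\}$ and $G_n=\sum_{k=0}^nP(S_k=0)$. We consider two types of walk.

- **Type I:** $G_{2n}/G_n\to1$. We put $r_n=\lceil n/G_n\rceil$.
- **Type II:** $d=1$, the steps generate $\mathbb Z$, and $S_n/r_n\Rightarrow Y_1$ for some positive integers $r_n$. Here $Y$ is a nondegenerate strictly stable process of index $\alpha\in(1,2]$. Its local time is $L_t(\cdot)$.

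Type I contains all transient walks and all walks with $P(S_k=0)=O(1/k)$. In particular it contains the case $\alpha=d$ and every walk not confined to a line through the origin.

Set $w_t=(r_n/n)N_{\lfloor nt\rfloor}$ and
$$X_n(t)=Q_{r_n}(w_t)=\Big(\frac{r_n}n\Big)^m\sum_{\substack{i_1<\dots<i_m\le nt\\ S_{i_1},\dots,S_{i_m}\text{ distinct}}}h_{r_n}(\xi_{S_{i_1}},\dots,\xi_{S_{i_m}}).$$

For type I we define a law $\mu$ of mean one. If $G_\infty=\infty$, it is exponential. Otherwise it is the law of $\Gamma/G_\infty$, where $\Gamma$ is geometric on $\{1,2,\dots\}$ with mean $G_\infty$. Choose a measurable map $(\tau,\Theta)$ on $[0,\infty)$ that sends Lebesgue measure on each $[j,j+1)$ to $\mathrm{Leb}_{[j,j+1)}\otimes\mu$. Put $\ell_t=\Theta1_{\{\tau\le t\}}$, extended by zero to $\mathbb R$.

### The transfer theorem

**Theorem 1.**

(a) Assume (C). Then $W$ extends to compactly supported functions in $L^2(\mathbb R)$, continuously in probability on each $L^2[-K,K]$. For every $T>0$ the following hold.

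- For a walk of type I, $X_n\Rightarrow(W(\ell_t))_t$ in $D[0,T]$ with the $M_1$ topology. If $G_\infty=1$, this also holds in $J_1$.
- For a walk of type II, $(S_{\lfloor n\cdot\rfloor}/r_n,X_n)\Rightarrow(Y,(W(L_t))_t)$ in $J_1\times J_1$. Here $W$ is independent of $Y$, and the second component is continuous.

(b) Conversely, suppose that $X_n$ converges in finite-dimensional distributions for $S_n=n$. Suppose that $(S_{\lfloor n\cdot\rfloor}/r_n,X_n)$ does so for the simple random walk on $\mathbb Z$, with $r_n=\lceil\sqrt n\rceil$. Then (C) holds, and the second limit determines the law of $W$.

We take a jointly measurable version of $W$. The existence of càdlàg or continuous versions of the limits is part of the statement. By the result of [CGP] quoted above, $M_1$ cannot in general be replaced by $J_1$.

### The Lévy sheet

Let $\nu$ be an atomless Lévy measure, let $\gamma\in\mathbb R$, and put
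$$\psi(\theta)=i\gamma\theta+\int(e^{i\theta z}-1-i\theta z1_{|z|\le1})\,\nu(dz).$$
Let $Z$ be the Lévy noise on $\Delta=\{x\in\mathbb R^m:x_1<\dots<x_m\}$ with $E\exp(i\int F\,dZ)=\exp\int_\Delta\psi(F(x))\,dx$. Define
$$W^Z(f)=\int_\Delta f(x_1)\cdots f(x_m)\,Z(dx).$$
This process is continuous in probability on each $L^2[-K,K]$.

Inside probabilities, $h_r$ stands for $h_r(\xi_1,\dots,\xi_m)$. We assume the usual condition on its marginal law.

**(T)** For $z>0$, $r^mP(h_r>z)\to\nu(z,\infty)$ and $r^mP(h_r<-z)\to\nu(-\infty,-z)$. Moreover,
$$\lim_{\varepsilon\downarrow0}\limsup_r r^mE[h_r^2;|h_r|\le\varepsilon]=0.$$

Put $p_k=P(|h_r|>\varepsilon\mid\xi_1,\dots,\xi_k)$. Let $\Pi$ be the top Hoeffding projection,
$$\Pi u=\sum_{J\subset[m]}(-1)^{m-|J|}E[u\mid\xi_J],$$
and let $R=\mathrm{Id}-\Pi$. The two conditions on the dependence are:

**(A)** For all $\varepsilon>0$ and $1\le k<m$, $\quad r^mE\big[p_k\min(1,r^{m-k}p_k)\big]\to0$.

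**(D)** For all $t>0$, $\quad\sum_{I\subset[\lfloor rt\rfloor]}R(h_r1_{|h_r|\le1})(\xi_I)\to\gamma t^m/m!$ in probability.

Condition (A) is a truncated second-moment condition. Condition (D) is a weak law of large numbers for a U-statistic of order $m-1$. For $m=2$ it concerns sums of i.i.d. variables.

**Theorem 2.** Under (T), the following are equivalent.

1. Conditions (A) and (D) hold.
2. Condition (C) holds with $W=W^Z$.
3. For every walk of type I or II, the convergence in Theorem 1(a) holds with $W=W^Z$.

The implication from 3 to 1 uses the two walks of Theorem 1(b). I do not claim that convergence for an arbitrary single walk implies (A) and (D).

For the stable case, take $h_r=h/b_r$, where $r^mP(\pm h>b_rz)\to c_\pm z^{-\beta}$ for all $z>0$, with $0<\beta<2$ and $c_++c_->0$. Slowly varying factors in the tails are allowed. If $\beta>1$, assume $Eh=0$. If $\beta=1$, assume $c_+=c_-$ and $r^mE[h_r;|h_r|\le1]\to0$.

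Put $\gamma=\beta(c_+-c_-)/(1-\beta)$, or $\gamma=0$ if $\beta=1$. Then $\psi$ is strictly stable, and (T) holds by Karamata's theorem.

**Corollary 3.** In this setting:

(a) If $\beta<1$, the statements of Theorem 2 hold if and only if (A) holds.

(b) If $\beta>1$, they hold if and only if (A) holds and $b_r^{-1}\sum_{I\subset[r]}Rh(\xi_I)\to0$ in probability. For $m=2$, $b_r=r^{2/\beta}$ and $\vartheta=E[h\mid\xi_1]$, the last condition says that
$$P(|\vartheta|>z)=o(z^{-\beta/(2-\beta)})\ \text{ if }\beta<\tfrac43,\qquad \vartheta=0\text{ a.s. if }\beta\ge\tfrac43.$$

(c) For every $\beta\in(0,2)$, they hold under the hypotheses of [FPW1].

For type I walks, the limit is the Lévy process with exponent $\psi$, evaluated at time $\big(\int\theta^\beta\mu(d\theta)\big)^m\,t^m/m!$.

**A correction.** In the setting of [FPW1], $U_{\lfloor nt\rfloor}=2(n/r_n)^2b_{r_n}X_n(t)$. Since $\frac12\psi(2\theta)=\psi(2^{1-1/\beta}\theta)$, the limits stated in the arXiv version of [FPW1] must be multiplied by $2^{1-1/\beta}$. The reason is that each large value occurs twice, at $(x,y)$ and at $(y,x)$.

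## 3. A self-normalised multiplier inequality

We condition on the unordered sample, as in the theory of exchangeable processes [Ka]. Only a random permutation then remains, so all moments exist. The use of level sets and the $L^{2,1}$ norm comes from multiplier inequalities; see [Han] for U-processes. The random colouring below is a standard decoupling device.

**Lemma 4.** Let $\Sigma_k$, $k\le n$, be the partial sums of $n$ exchangeable vectors in a finite-dimensional normed space. For $p\ge2$,
$$\big\|\max_k|\Sigma_k|\big\|_p\le17\max_k\|\Sigma_k\|_p.$$

*Proof.* Put $\tilde\Sigma_k=\Sigma_k-\frac kn\Sigma_n$. Given $\Sigma_1,\dots,\Sigma_k$ and $\Sigma_n$, the next summand has mean $(\Sigma_n-\Sigma_k)/(n-k)$. Hence $\tilde\Sigma_k/(n-k)$, $k<n$, is a martingale. Doob's inequality gives
$$\big\|\max_{k\le n/2}|\tilde\Sigma_k|\big\|_p\le4\|\tilde\Sigma_{\lfloor n/2\rfloor}\|_p\le8\max_k\|\Sigma_k\|_p.$$
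Reversing the order of the summands gives the same bound for $k\ge n/2$. ∎

Let $V=[v]$ with $v\ge2m$, and let $a=(a_I)_{I\subset V}$ be a real array. Define
$$a^J=\sum_{I\supset J}a_I,\qquad \|a\|^2=\sum_{J\subset V,\ 0\le|J|\le m}(a^J)^2.$$
Let $\sigma$ be a uniform permutation of $V$, and put
$$q(w_1,\dots,w_m)=\frac1{m!}\sum_{x_1,\dots,x_m\text{ distinct}}a_{\sigma\{x_1,\dots,x_m\}}\prod_jw_j(x_j).$$
We use the notation
$$|w|_p^p=\frac1v\sum_x|w(x)|^p,\qquad |w|_{2,1}=\int_0^\infty\Big(\frac{\#\{|w|>u\}}v\Big)^{1/2}du.$$
Applying Markov's inequality with exponents $1$ and $3$ inside the integral gives
$$|w|_{2,1}^2\le16\,|w|_1^{1/2}|w|_3^{3/2}.\tag{1}$$

**Lemma 5.** With $C$ depending only on $m$,
$$\|q(w_1,\dots,w_m)\|_{L^2(\sigma)}\le C\|a\|\prod_j|w_j|_2.\tag{2}$$
If each $w_{j,t}$ is nonnegative and pointwise nondecreasing in $t\in[0,T]$, then
$$\big\|\sup_t|q(w_{1,t},\dots,w_{m,t})|\big\|_{L^2(\sigma)}\le C\|a\|\prod_j|w_{j,T}|_{2,1}.\tag{3}$$

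*Proof.* Put $s_k=\sum_{|I\cap I'|=k}a_Ia_{I'}$. Then $\sum_{|J|=j}(a^J)^2=\sum_{k\ge j}\binom kjs_k$. Inverting this triangular system gives
$$\sum_{k=0}^m|s_k|\le C\|a\|^2.\tag{4}$$
For any function $F$ on $m$-sets, $E[F(\sigma^{-1}I)F(\sigma^{-1}I')]$ depends only on $|I\cap I'|$. By Cauchy–Schwarz, its modulus is at most the average of $F^2$. Hence
$$E\Big(\sum_Ia_{\sigma I}F(I)\Big)^2\le C\|a\|^2\binom vm^{-1}\sum_IF(I)^2.$$
Taking for $F$ the symmetrisation of $w_1\otimes\dots\otimes w_m$ proves (2).

For (3), write $w_{j,t}=\int_0^\infty1_{\{w_{j,t}>u\}}\,du$. By Minkowski's inequality it suffices to treat $w_{j,t}=1_{A_{j,t}}$, where the sets increase with $t$. If $c:V\to[m]$ is a uniform random colouring, then
$$q(w_1,\dots,w_m)=m^mE_c\,q(w_11_{c=1},\dots,w_m1_{c=m}).$$
So we may also assume that the sets $A_{j,T}$ are disjoint.

List $A_{j,T}$ as $x_{j,1},x_{j,2},\dots$ in order of entry. Then $m!\,q(1_{A_{1,t}},\dots,1_{A_{m,t}})$ is a rectangular partial sum of the array
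$$\big(a_{\sigma\{x_{1,i_1},\dots,x_{m,i_m}\}}\big)_{i_1,\dots,i_m},$$
which is exchangeable in each index separately. Apply Lemma 4 to one index at a time, using the maximum over the remaining indices as the norm. The $L^2$ norm of the largest rectangular sum is then at most $17^m$ times the largest $L^2$ norm of a single rectangular sum. By (2), the latter is at most $C\|a\|\prod_j(|A_{j,T}|/v)^{1/2}$. ∎

The ordinary U-statistic controls the normaliser $\|a\|$.

**Lemma 6.** Fix $K>0$, and let $v=\lfloor Kr\rfloor$ and $a=(h_r(\xi_I))_{I\subset[v]}$. If $(H_r(\lfloor rt\rfloor))_r$ is tight for every $t$, then $\|a\|$ is tight as $r\to\infty$. If $H_r(\lfloor rt\rfloor)\to0$ in probability for every $t$, then $\|a\|\to0$ in probability.

*Proof.* Let $\zeta_x$ be independent Bernoulli$(p)$ variables, independent of $a$. Then
$$F:=\sum_Ia_I\prod_{x\in I}\zeta_x=\sum_Jp^{m-|J|}a^J\prod_{x\in J}(\zeta_x-p).$$
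For $p\in[1/3,2/3]$, orthogonality gives $E_\zeta F^2\ge c\|a\|^2$. Hypercontractivity for polynomials of degree at most $m$ gives $E_\zeta F^4\le C(E_\zeta F^2)^2$ [OD, Theorem 10.21]. The Paley–Zygmund inequality yields $P_\zeta(|F|\ge c'\|a\|)\ge c'$, where $c'>0$ depends only on $m$.

Now choose $p$ uniformly in $[0,1]$. Then $\sum_x\zeta_x$ is uniform on $\{0,\dots,v\}$. Given that this sum is $k$, the variable $F$ has the law of $H_r(k)$. Therefore
$$P(\|a\|>z)\le\frac C{v+1}\sum_{k=0}^vP(|H_r(k)|>c'z)\le\frac CK\int_0^{K+1}P(|H_r(\lfloor rt\rfloor)|>c'z)\,dt.$$
Both assertions follow by dominated convergence. ∎

Permuting the scenery does not change its law. So, for weights supported on a common set of $v$ sites, the family $(Q_r(w))_w$ has the law of $(q(w,\dots,w))_w$, where $a$ is as in Lemma 6 and is independent of $\sigma$.

For $w$ on $\mathbb Z$, write $\tilde w=w(\lceil r\,\cdot\rceil)$.

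**Lemma 7.** Under (C), $W$ has the extension stated in Theorem 1. Suppose that deterministic weights $w^1_r,\dots,w^k_r$ are supported in $[-Kr,Kr]$ and that $\tilde w^j_r\to f_j$ in $L^2$. Then $(Q_r(w_r^j))_j\Rightarrow(W(f_j))_j$.

*Proof.* For $w,w'$ supported in $[-Kr,Kr]$, multilinearity and (2) give
$$P(|Q_r(w)-Q_r(w')|>\varepsilon)\le P(\|a\|>M)+\frac{CM^2}{\varepsilon^2}\|\tilde w-\tilde w'\|_2^2\,(\|\tilde w\|_2+\|\tilde w'\|_2)^{2m-2}.\tag{5}$$
By Lemma 6, $\|a\|$ is tight. Letting $r\to\infty$ shows that $W$ is uniformly continuous in probability on $L^2$-bounded sets of step functions supported in $[-K,K]$. This gives the extension. For the last assertion, approximate each $f_j$ by a step function and use (5) again. ∎

## 4. Occupation times

The next two lemmas are known under more restrictive assumptions; see [KS, Če, CGP, DG]. We prove the versions we need.

Put $\mathcal M_k(n)=\sum_{x:N_n(x)>0}N_n(x)^k$ for $k\ge0$. For $k\ge1$,
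$$E\sum_x\binom{N_n(x)+k-1}{k}=\sum_{1\le i_1\le\dots\le i_k\le n}\ \prod_{j<k}P(S_{i_{j+1}-i_j}=0).\tag{6}$$
In particular,
$$E\mathcal M_k(n)\le k!\,nG_n^{k-1}.\tag{7}$$

**Lemma 8.** Let $S$ be of type I, let $0\le s<t$, and put $y=w_t-w_s$. In probability,
$$r_n^{-1}\sum_{x:y(x)>0}\delta_{y(x)}\to(t-s)\mu$$
weakly on $[0,\infty)$ and with all moments. Also $r_n^{-1}\#\{x:w_s(x)>0,\ y(x)>0\}\to0$ in probability.

*Proof.* The sequence $G_n$ is slowly varying and the walk has stationary increments. So for the first assertion we may take $s=0$ and $t=1$. Let $\mu_k$ be the $k$th moment of $\mu$.

*Means.* For small $\varepsilon>0$, the right side of (6) lies between $(1-k\varepsilon)nG_{\lfloor\varepsilon n\rfloor}^{k-1}$ and $nG_n^{k-1}$. It is therefore asymptotic to $nG_n^{k-1}$. It follows that
$$E\mathcal M_k(n)\sim\mu_k\,nG_n^{k-1}\qquad(k\ge1).$$
Indeed, if $G_\infty=\infty$, the lower powers in (6) are negligible and $\mu_k=k!$. If $G_\infty<\infty$, use $E\binom{\Gamma+k-1}k=G_\infty^k$ and take linear combinations.

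*Concentration.* Take $M$ consecutive time blocks of length $\lfloor n/M\rfloor$. The sum of their $M$ independent copies of $\mathcal M_k(\lfloor n/M\rfloor)$ is at most $\mathcal M_k(n)$, and the two means are asymptotically equal. The difference is thus $o(nG_n^{k-1})$ in $L^1$.

By Cauchy–Schwarz, $\mathcal M_k(l)^2\le l\,\mathcal M_{2k-1}(l)$. So by (7), the variance of the block sum is at most $C_k(nG_n^{k-1})^2/M$. As $M$ is arbitrary, $\mathcal M_k(n)/(nG_n^{k-1})\to\mu_k$ in probability.

*Weak convergence.* Apply the method of moments to the probability measures $r_n^{-1}\sum_xw_1(x)\delta_{w_1(x)}$. This gives the asserted convergence vaguely on $(0,\infty)$. In particular, $\mathcal M_0(n)/r_n\ge1-o_P(1)$.

The strong Markov property at first visits gives $G_{\lfloor\varepsilon n\rfloor}E\mathcal M_0(n)\le(1+\varepsilon)n$. Hence $\limsup E\mathcal M_0(n)/r_n\le1$. So $\mathcal M_0(n)/r_n\to1$ in probability, and the convergence is weak.

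The last assertion follows by inclusion–exclusion for the supports of $w_s$, $y$ and $w_t$. ∎

**Lemma 9.** Let $S$ be of type II. Then $G_n\le Cn/r_n$. Moreover, jointly with $S_{\lfloor n\cdot\rfloor}/r_n\Rightarrow Y$, we have $(\tilde w_{t_1},\dots,\tilde w_{t_k})\Rightarrow(L_{t_1},\dots,L_{t_k})$ in $L^2(\mathbb R)^k$.

*Proof.* Let $\varphi$ be the characteristic function of a step, and put $F_{n,t}(\lambda)=n^{-1}\sum_{1\le j\le nt}e^{i\lambda S_j/r_n}$. Summing a geometric series gives
$$E|F_{n,t}(\lambda)|^2\le\frac{6t}{n\,|1-\varphi(\lambda/r_n)|}.$$
The function $|1-\varphi|$ has no zero in $[-\pi,\pi]\setminus\{0\}$. It is regularly varying at $0$ with index $\alpha$, and $n|1-\varphi(1/r_n)|$ has a positive limit. Karamata's theorem gives
$$\limsup_nE\int_{A\le|\lambda|\le\pi r_n}|F_{n,t}|^2\,d\lambda\le CtA^{1-\alpha}.\tag{8}$$

By Parseval's identity, $2\pi\|\tilde w_t\|_2^2=\int_{|\lambda|\le\pi r_n}|F_{n,t}|^2$. On $[-A,A]$, the Fourier transform of $\tilde w_t$ differs from $F_{n,t}$ by $O(1/r_n)$. So the bound in (8) also holds for the squared $L^2$ norm of that transform outside $[-A,A]$.

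By the invariance principle, $F_{n,t}$ converges in $C[-A,A]$, jointly with the walk, to $\int_0^te^{i\lambda Y_s}ds$. This is the Fourier transform of $L_t$. Letting $A\to\infty$ proves the convergence.

The same bounds give $E\mathcal M_2(2n)\le Cn^2/r_n$. Since $E\mathcal M_2(2n)\ge nG_n$, we get $G_n\le Cn/r_n$. ∎

## 5. Proof of Theorem 1

### 5.1. Finite-dimensional convergence

For type II, combine Lemma 9 and the Skorokhod representation with Lemma 7, applied conditionally on the walk. The supports are controlled because $\max_{j\le nT}|S_j|/r_n$ converges in law.

For type I, fix an integer $K>T$ and times $t_j\le T$. With probability tending to one, we can pad the range with unvisited sites to get $Kr_n$ sites. By Lemma 8, the empirical law of $(w_{t_j}(x))_j$ over these sites converges in probability to the law of $(\ell_{t_j})_j$ under the uniform measure on $[0,K]$. Second moments converge too, so this holds in quadratic Wasserstein distance.

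The averages of $(\ell_{t_j})_j$ over the $Kr_n$ intervals of length $1/r_n$ converge to $(\ell_{t_j})_j$ in $L^2$. An optimal coupling of two empirical laws with equally many atoms can be realised by a bijection. We can therefore relabel the sites by $[Kr_n]$, using only the walk, so that $\tilde w_{t_j}\to\ell_{t_j}$ in $L^2$ in probability. Lemma 7 now applies.

Both limit processes are continuous in probability in $t$. It remains to prove tightness, which also provides the stated versions of the limits.

### 5.2. Tightness: common estimates and type II

Fix a large integer $K$ and put $v=Kr_n$. Outside an event of arbitrarily small probability, the range has at most $v/2$ sites, and $\|a\|$ and $|w_T|_{2,1}$ are bounded by a constant. This follows from Lemmas 6, 8 and 9 together with (1) and (7).

Condition on such a walk and array, and realise $X_n(t)$ as $q(w_t,\dots,w_t)$. Constants $C$ below may depend on these bounds, but not on $n$ or on the parameters $\delta,\eta,\Lambda_0,\varepsilon$ introduced later. By (3) and multilinearity,
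$$E_\sigma\sup_{t\le T}X_n(t)^2\le C,\qquad E_\sigma\sup_{s\le t\le s'}|X_n(t)-X_n(s)|^2\le C|w_{s'}-w_s|_{2,1}^2.\tag{9}$$

Let $\delta$ be small, with $T/\delta$ an integer. For type II, put $y_j=w_{(j+1)\delta}-w_{j\delta}$. By (1), Cauchy–Schwarz and $\sum_j|y_j|_1\le T$,
$$\sum_j|y_j|_{2,1}^2\le C\Big(\sum_j|y_j|_3^3\Big)^{1/2}.$$
By (7), Lemma 9 and the regular variation of $r_n$,
$$\limsup_nE\sum_j|y_j|_3^3\le C\limsup_n\big(r_nG_{\lceil\delta n\rceil}/n\big)^2\le C\delta^{2-2/\alpha}.$$
With (9), this shows that the uniform modulus of continuity of $X_n$ is small in probability. Part (a) follows for type II.

### 5.3. Tightness for type I

We use the $M_1$ tightness criterion [Wh, Theorem 12.12.3]. It requires $\sup|X_n|$ to be tight, which is given by (9). It also requires two quantities to tend to zero in probability as $n\to\infty$ and then $\delta\to0$:

- the oscillation of $X_n$ on $[0,\delta]$ and on $[T-\delta,T]$;
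- the largest distance from $X_n(t_2)$ to the segment between $X_n(t_1)$ and $X_n(t_3)$, over $t_1<t_2<t_3\le t_1+\delta$.

For the second, it suffices to show that $X_n$ is uniformly close to a monotone function on each window $[s,s']=[j\delta,(j+2)\delta]\subset[0,T]$.

On such a window put
$$y_t=w_t-w_s,\qquad V_s=\{x\in V:w_s(x)=0\},\qquad e_t=y_t1_{V_s}.$$
By Lemma 8, with probability tending to one, every window satisfies
$$\chi_u:=v^{-1}\#\{y_{s'}>u\}\le C\delta\min(1,u^{-5})\quad(u>0),\qquad |y_{s'}-e_{s'}|_{2,1}\le\delta.\tag{10}$$
We assume this from now on. Then $|y_{s'}|_{2,1}\le C\sqrt\delta$, so (9) settles the oscillation at the endpoints.

*Step 1: linearisation.* Put $D_x=m\,q(1_{\{x\}},w_s,\dots,w_s)$, and write
$$X_n(t)-X_n(s)=\sum_{x\in V_s}e_t(x)D_x+\rho_t.$$
Each term of $\rho_t$ has either one argument $y_t-e_t$ or at least two arguments $y_t$. By (3) and (10),
$$E_\sigma\sup_{s\le t\le s'}\rho_t^2\le C\delta^2.\tag{11}$$

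*Step 2: a bound valid for all windows at once.* Put
$$\Lambda(s)=\sum_{x\in V_s}D_x^2+\Big(\sum_{x\in V_s}D_x\Big)^2.$$
If $\zeta$ is a vector of independent uniform signs, then $\sum_{x\in V}D_x^2=m^2E_\zeta\,q(\zeta,w_s,\dots,w_s)^2$. Also,
$$\sum_{x\in V_s}D_x=m\,q(1-1_{\{w_s>0\}},w_s,\dots,w_s).$$
In both formulas the first argument is a difference of two indicators that are nondecreasing in $s$. So (3) gives $E_\sigma\sup_{s\le T}\Lambda(s)\le C$.

*Step 3: at most one site matters.* Fix $\Lambda_0,\eta>0$, and condition on the restriction of $\sigma$ to $V\setminus V_s$. This determines $\Lambda(s)$, and $(D_x)_{x\in V_s}$ is then a uniformly random arrangement of a fixed list. Suppose that $\Lambda(s)\le\Lambda_0$. Write $C'$ for constants that may also depend on $\Lambda_0$ and $\eta$.

Call $x\in V_s$ *large* if $|D_x|>\eta$. There are at most $\Lambda_0/\eta^2$ large sites, and $|V_s|\ge v/2$. By (10), the probability that two large sites lie in the support of $e_{s'}$ is at most $C'\delta^2$.

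Put $D'_x=D_x1_{|D_x|\le\eta}$. Summing over $V_s$, we have
$$\Big|\sum D'_x\Big|\le\sqrt{\Lambda_0}+\Lambda_0/\eta,\qquad \sum (D'_x)^2\le\Lambda_0,\qquad \sum(D'_x)^4\le\Lambda_0\eta^2.$$
The fourth moment of a sum sampled without replacement is at most that of the sum sampled with replacement [Ho, Theorem 4]. So for any $A\subset V_s$ with $|A|\le\chi v$ and $\chi\le1$,
$$E\Big(\sum_{x\in A}D'_x\Big)^4\le C\Lambda_0\eta^2\chi+C'\chi^2.$$
For each $u$, apply Lemma 4 with $p=4$ to the increasing sets $\{e_t>u\}$. Integrating over $u$ and using (10),
$$\Big\|\sup_t\Big|\sum_xe_t(x)D'_x\Big|\Big\|_4\le\int_0^\infty\big(C(\Lambda_0\eta^2\chi_u)^{1/4}+C'\chi_u^{1/2}\big)du\le C(\Lambda_0\eta^2\delta)^{1/4}+C'\delta^{1/2}.\tag{12}$$

*Step 4: conclusion.* A single large site contributes $e_t(x)D_x$, which is monotone in $t$. There are at most $T/\delta$ windows. By Steps 1–3, the probability that on some window $X_n$ is not within $2\varepsilon$ of a monotone function is at most
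$$C/\Lambda_0+C\varepsilon^{-4}\Lambda_0\eta^2+C'\varepsilon^{-4}\delta\qquad(0<\varepsilon<1).$$
Choose $\Lambda_0$ large, then $\eta$ small, then $\delta$ small. This proves $M_1$ tightness.

If $G_\infty=1$, each $e_t(x)$ has at most one jump. The same bound then controls the $J_1$ modulus, which is the supremum of $\min(|X_n(t_2)-X_n(t_1)|,|X_n(t_3)-X_n(t_2)|)$ over the same triples. This completes part (a).

### 5.4. The converse

For $S_n=n$ we have $X_n(t)=H_n(\lfloor nt\rfloor)$. So Lemma 6 applies, and by (2) each $W_r(f)$ is tight. Use a diagonal argument over step functions with rational data, followed by (5). This shows that every subsequence of $r$ has a further subsequence along which (C) holds.

Let $W$ and $W'$ be two such limits. The proof of (a) applies along the corresponding subsequences $n=r^2$. Hence $(Y,W(L_\cdot))$ and $(Y,W'(L_\cdot))$ have the same finite-dimensional laws, where $Y$ is Brownian motion. We show that this forces $W$ and $W'$ to have the same law. We use only that both are continuous in probability, and are random homogeneous polynomials of degree $m$ on finite-dimensional spaces of step functions.

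Let $\Phi(f_1,\dots,f_k)$ be the law of $(W(f_j))_j$, and define $\Phi'$ in the same way. Conditioning on $Y$ shows that, for any fixed times,
$$\Phi(L_{t_1},\dots,L_{t_k})=\Phi'(L_{t_1},\dots,L_{t_k})\quad\text{a.s.}\tag{13}$$
By the Cameron–Martin theorem, (13) also holds for the local times of $Y+g$, whenever $g$ is continuous and piecewise linear with $g(0)=0$.

Take distinct step functions $0=f_0\le f_1\le\dots\le f_k$ supported in $[-K,K]$. Put $t_j=\delta\int f_j$. For $s\in(t_{j-1},t_j]$, let $\phi_s$ be the probability density proportional to $f_j-f_{j-1}$.

By sweeping $[-K,K]$ back and forth rapidly, choose piecewise linear paths $g_N$ in $[-K,K]$, starting at $0$, such that $ds\,\delta_{g_N(s)}(dx)\to ds\,\phi_s(x)\,dx$ weakly. For each $\lambda$, almost surely,
$$\int_0^{t_j}e^{i\lambda(Y_s+g_N(s))}ds\to\int_0^{t_j}e^{i\lambda Y_s}\hat\phi_s(\lambda)\,ds.$$
The second moment of the left side is at most
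$$\iint_{[0,t_j]^2} e^{-\lambda^2|s-s'|/2}\,ds\,ds'\le\min(t_j^2,\,4t_j/\lambda^2),$$
uniformly in $N$. By dominated convergence and Plancherel's theorem, the local time of $Y+g_N$ at time $t_j$ converges in $L^2(\Omega\times\mathbb R)$ to $\int_0^{t_j}\phi_s(\cdot-Y_s)\,ds$.

After division by $\delta$, this function converges to $f_j$ in $L^2(\mathbb R)$ as $\delta\to0$, almost surely. For each path of $Y$, all supports stay in one compact set. Continuity, homogeneity and (13) now give
$$\Phi(f_1,\dots,f_k)=\Phi'(f_1,\dots,f_k).$$

Finally, fix disjoint intervals $B_1,\dots,B_l$, and consider the random polynomial $c\mapsto W(\sum_ic_i1_{B_i})$. The substitution $c_i=j^{(m+1)^i}$ turns distinct monomials into distinct powers of $j$. So the coefficients are fixed linear combinations of the values at finitely many integers $j\ge1$. These values correspond to an increasing chain of step functions. The coefficients therefore have the same joint law for $W$ and $W'$. This proves (b). ∎

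## 6. Proof of Theorem 2

Statements 2 and 3 are equivalent by Theorem 1, because the uniqueness argument of §5.4 also applies to $W^Z$. We prove that 1 and 2 are equivalent.

The use of Poisson approximation follows [DDMS, FPW1]. Truncated moment criteria for Poisson limits appear, for Bernoulli quadratic forms, in [BMM].

### 6.1. Other forms of (A)

Fix $\varepsilon>0$ and let $A=\{|h_r|>\varepsilon\}$, a set of $m$-tuples of scenery values. By (T), $r^mP(A)$ is bounded. Let $\mathcal B=\{I\subset[r]:\xi_I\in A\}$. Call $I$ *isolated* if it meets no member of $\mathcal B$ other than itself.

**Lemma 10.** Condition (A) at level $\varepsilon$ holds if and only if there are symmetric sets $A'\subset A$ such that, with $p'_k=P(A'\mid\xi_1,\dots,\xi_k)$,
$$r^mP(A\setminus A')\to0,\qquad r^{2m-k}E[(p'_k)^2]\to0\quad(1\le k<m).\tag{14}$$
This is the case if the expected number of non-isolated members of $\mathcal B$ tends to zero.

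*Proof.* Assume (A). If $\eta_r\to0$ slowly enough, then $r^mE[p_k;\,r^{m-k}p_k>\eta_r]\to0$ for $1\le k<m$. Remove from $A$ each tuple having a $k$-subtuple at which $r^{m-k}p_k>\eta_r$, for some such $k$. The removed set has probability $o(r^{-m})$. The remaining set $A'$ satisfies $r^{m-k}p'_k\le\eta_r$, which gives (14).

Conversely, (14) implies (A) because
$$p_k\min(1,r^{m-k}p_k)\le2(p_k-p'_k)+4r^{m-k}(p'_k)^2.$$

For the last assertion, put $\omega=P([m]\text{ is not isolated}\mid\xi_{[m]})$. The hypothesis says that $r^mE[\omega1_A]\to0$. Let $A'=A\cap\{\omega\le1/2\}$. Then $r^mP(A\setminus A')\to0$.

Fix $k$, and consider the sets $I\subset[r]$ with $I\cap[m]=[k]$. Let $F$ be the event that one of them belongs to $\mathcal B$. Any two of these sets intersect. So the events $\{\xi_I\in A',\ I\text{ is isolated}\}$ are disjoint, and they are contained in $F$. Hence
$$P(F\mid\xi_{[k]})\ge\tfrac12\tbinom{r-m}{m-k}p'_k.$$
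Given $\xi_{[k]}$, the events $F$ and $\{\xi_{[m]}\in A\}$ are independent. On $F$, the set $[m]$ is not isolated. Therefore
$$E[\omega1_A]\ge\tfrac12\tbinom{r-m}{m-k}E[p_kp'_k].$$
Since $p_k\ge p'_k$, (14) follows. ∎

Write $W_r[u](f)$ for the block statistic with kernel $u$ in place of $h_r$.

**Lemma 11.** Assume (T) and (A). Let $0<\varepsilon<M$ and $u=h_r1_{\varepsilon<|h_r|\le M}$. For every step function $f$, in probability,
$$W_r[Ru](f)\to\frac{(\int f)^m}{m!}\int_{\varepsilon<|z|\le M}z\,\nu(dz).$$

*Proof.* The operator $R$ is bounded on $L^1$. So by (14), replacing $u$ with $u'=u1_{A'}$ changes the statistic by $o(1)$ in $L^1$. Since $E[Ru']=E[u']$, the mean has the stated limit by (T).

The kernel $Ru'$ has no Hoeffding component of order $m$. Its component of order $k$, for $1\le k<m$, has squared norm at most $M^2E[(p'_k)^2]$. In the statistic, that component appears on $O(r^k)$ sets, with coefficients $O(r^{m-k})$. By orthogonality, the variance is at most $C\sum_{k=1}^{m-1}r^{2m-k}E[(p'_k)^2]$, which tends to zero. ∎

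For $0<\varepsilon<1$ we use the decomposition
$$h_r=h_r1_{|h_r|>\varepsilon}-R(h_r1_{\varepsilon<|h_r|\le1})+R(h_r1_{|h_r|\le1})+\Pi(h_r1_{|h_r|\le\varepsilon}).\tag{15}$$
The last kernel gives orthogonal summands. Thus (T) implies
$$\lim_{\varepsilon\downarrow0}\limsup_rE\big[W_r[\Pi(h_r1_{|h_r|\le\varepsilon})](f)^2\big]=0.\tag{16}$$

### 6.2. Sufficiency

Assume (A) and (D). Consider the points $(I/r,h_r(\xi_I))$ with $I\subset[-Kr,Kr]$ and $\xi_I\in A$, where $I$ is listed in increasing order. By (14), with probability tending to one, all of them have $\xi_I\in A'$.

The number of points with $\xi_I\in A'$ in a finite union of boxes is a sum of indicators. The indicator for $I$ is independent of the family indexed by sets disjoint from $I$. By the Chen–Stein bound [AGG, Theorem 1], the total variation distance to a Poisson law with the same mean is at most a constant times
$$\sum_{I\cap I'\ne\emptyset}P(A')^2+\sum_{\substack{I\cap I'\ne\emptyset\\ I\ne I'}}P(\xi_I\in A',\,\xi_{I'}\in A')\le\frac Cr+C\sum_{k=1}^{m-1}r^{2m-k}E[(p'_k)^2]\to0.$$
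The means converge by (T). Kallenberg's criterion [Re, Proposition 3.22] shows that the points converge to a Poisson process of finite intensity $dx\,\nu(dz)$ on $(\Delta\cap[-K,K]^m)\times\{|z|>\varepsilon\}$. This identifies the limit of the first term in (15).

Lemma 11 handles the second term. For the third, apply Lemma 6 and (2) to the kernel $R(h_r1_{|h_r|\le1})-\gamma r^{-m}$. By (D),
$$W_r[R(h_r1_{|h_r|\le1})](f)\to\gamma\Big(\int f\Big)^m\Big/m!$$
in probability.

So the sum of the first three terms converges, jointly for finitely many $f$, to $\int_\Delta f^{\otimes m}dZ_\varepsilon$. Here $Z_\varepsilon$ consists of the atoms of $Z$ of modulus greater than $\varepsilon$, together with the drift
$$\gamma_\varepsilon=\gamma-\int_{\varepsilon<|z|\le1}z\,\nu(dz).$$
Letting $\varepsilon\to0$ and using (16) proves statement 2.

### 6.3. Necessity

Assume statement 2. We show that the large values of the kernel must be exactly the atoms of $Z$.

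Fix $t>0$ and $\varepsilon>0$. Put
$$v=\lfloor rt\rfloor,\qquad a=(h_r(\xi_I))_{I\subset[v]},\qquad \mathcal B=\{I\subset[v]:|a_I|>\varepsilon\},\qquad \Delta_t=\Delta\cap(0,t]^m.$$
Divide $(0,t]$ into $M$ equal intervals, and divide $[v]$ into the corresponding blocks. A *cell* $c$ is a choice of $m$ distinct blocks, which we also regard as a box in $\Delta_t$. Write $I\in c$ if $I$ has one point in each of these blocks, and put $\Sigma_c=\sum_{I\in c}a_I$.

By polarisation, $\Sigma_c$ is a fixed linear combination of values of $W_r$. Hence
$$\big(H_r(v),(\Sigma_c)_c\big)\Rightarrow\big(Z(\Delta_t),(Z(c))_c\big).\tag{17}$$

For $0<\eta<\varepsilon/2$, write $a=a'+a''$ with $a'_I=a_I1_{|a_I|\le\eta}$. By (T), the number and sizes of the nonzero entries of $a''$ are tight. So $\|a''\|$ is tight, and by Lemma 6 so is $\|a'\|$.

Permute the sample uniformly, which does not change its law. For large $r$, two given points fall in the same block with probability at most $2/M$. This has two consequences.

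First, as $r\to\infty$ and then $M\to\infty$, with probability tending to one the sets $I$ with $a''_I\ne0$ all lie in cells, and no two lie in the same cell.

Second, two distinct sets $I,I'$ lie in a common cell with probability at most $C/M$. This probability depends only on $|I\cap I'|$. By (4),
$$E_\sigma\sum_c\Big(\sum_{I\in c}a'_{\sigma I}\Big)^2\le\sum_I(a'_I)^2+\frac CM\|a'\|^2.$$
By (T), the first term on the right has small expectation when $\eta$ is small and $r$ is large. Condition (T) also makes it unlikely that any $|a_I|$ lies in a small neighbourhood of $\varepsilon$, since $\nu$ has no atoms.

We conclude the following, as $r\to\infty$ and then $M\to\infty$. With probability tending to one, mapping $I$ to its cell is a bijection from $\mathcal B$ onto $\{c:|\Sigma_c|>\varepsilon\}$. The corresponding values $a_I$ and $\Sigma_c$ differ by $o_P(1)$.

The same statement relates the atoms of $Z$ in $\Delta_t$ to the variables $Z(c)$. Indeed, after the atoms of modulus above $\eta$ are removed, the expected sum of the squared cell values is at most $C\int_{|z|\le\eta}z^2\nu(dz)+o(1)$ as $M\to\infty$. Also $P(|Z(c)|=\varepsilon)=0$ for large $M$, and distinct atoms of $Z$ almost surely share no coordinate value. Thus (17) yields:

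- (i) $\#\mathcal B$ converges in law to a Poisson variable of mean $t^m\nu(|z|>\varepsilon)/m!$.
- (ii) The probability that two members of $\mathcal B$ intersect tends to zero, since their cells would share a block.
- (iii) $H_r(v)-\sum_{I\in\mathcal B}a_I$ converges in law to a variable with mean $\gamma_\varepsilon t^m/m!$ and variance $\frac{t^m}{m!}\int_{|z|\le\varepsilon}z^2\nu(dz)$, when $\varepsilon<1$.

By (T), $E\#\mathcal B$ converges to the mean in (i). So $\#\mathcal B$ is uniformly integrable. By (ii), the expected number of non-isolated members of $\mathcal B$ tends to zero. Lemma 10, with $t=1$, gives (A).

Now sum (15) over $I\subset[v]$, and use Lemma 11, (16) and (iii). Letting $\varepsilon\to0$ gives (D). ∎

## 7. Stable kernels and examples

*Proof of Corollary 3.* In (a) and (b) we may assume (A), since it is part of both sides of each equivalence.

(a) For $\beta<1$, Karamata's theorem gives $\limsup r^mE[|h_r|;|h_r|\le\varepsilon]\le C\varepsilon^{1-\beta}$. The operator $R$ is bounded on $L^1$. So Lemma 11 gives (D) with $\gamma=\int_{|z|\le1}z\,\nu(dz)$, which is the stated value.

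(b) For $\beta>1$, we have $\limsup r^mE[|h_r|;|h_r|>M]\le CM^{1-\beta}$. By Lemma 11,
$$\sum_{I\subset[\lfloor rt\rfloor]}R(h_r1_{|h_r|>1})(\xi_I)\to-\gamma t^m/m!$$
in probability. So (D) is equivalent to $\sum_{I\subset[\lfloor rt\rfloor]}Rh_r(\xi_I)\to0$ for all $t$. Since $b_r$ is regularly varying, $t=1$ suffices.

For $m=2$ and $b_r=r^{2/\beta}$, this says that $r^{-1/p}\sum_{i\le r}\vartheta(\xi_i)\to0$, where $p=\beta/(2-\beta)$. For $1<p<2$, the classical weak law makes this equivalent to $z^pP(|\vartheta|>z)\to0$. For $p\ge2$, it holds only if $\vartheta=0$.

(c) By (F1), $r^3E[p_1^2]\le Cr^{3-4\kappa/\beta}\to0$, so (A) holds.

Put $g_r=E[h_r1_{|h_r|\le1}\mid\xi_1]$. The tail and centring assumptions give $r^2Eg_r\to\gamma$. So (D) follows from Chebyshev's inequality once $r^3\operatorname{Var}g_r\to0$.

If $\beta<4/3$, we may take $\kappa<1$ in (F1). Integrating (F1) over $(0,b_r)^2$ gives $r^3Eg_r^2\le Cr^{3-4\kappa/\beta}\to0$. If $\beta\ge4/3$, (F2) gives $r^3\operatorname{Var}g_r\le Cr^{3-4(1+\kappa')/\beta}\to0$.

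Finally, the increments of $W^Z(\ell_t)$ over disjoint time intervals are integrals over disjoint sets, so they are independent. The increment over $(s,t]$ has exponent
$$\frac{t^m-s^m}{m!}\,E\,\psi(\theta\,\Theta_1\cdots\Theta_m),$$
where the $\Theta_i$ are independent with law $\mu$. Strict stability gives the stated form. ∎

**Diagonal terms.** For $m=2$, allowing $h(x,x)\ne0$ adds $b_{r_n}^{-1}\sum_xw_t(x)^2h(\xi_x,\xi_x)$ to the normalised $U_{\lfloor nt\rfloor}$. Suppose that $b_r^{-1}\sum_{i\le r}h(\xi_i,\xi_i)\to0$ in probability. Then the added term tends to zero in probability, uniformly on $[0,T]$. To see this, apply Lemma 6 and (3) with $m=1$ and weights $w_t^2$; the quantity $|w_T^2|_{2,1}$ is tight by (1) and (7). This covers the relaxed diagonal condition in [FPW1].

**Example 1: the conditions are strictly weaker.** Let $\beta<1$, and let $h_0\ge0$ satisfy the hypotheses of [FPW1]. Put $h(x,y)=h_0(x,y)+g(x)+g(y)$, where $g\ge0$ and $P(g>z)\sim z^{-\rho}$ with $\beta<\rho<3\beta/2$.

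The kernel $h$ has the same tails as $h_0$, and (14) holds with $A'=A\cap\{h_0>\varepsilon b_r/2\}$. So Corollary 3(a) applies. However,
$$r^3P\big(h(\xi_1,\xi_2)>b_r,\ h(\xi_1,\xi_3)>b_r\big)\ge r^3P(g>b_r)\to\infty.$$
Thus (F1) fails, and so does the usual second-moment condition for Poisson approximation.

**Example 2: clustered extremes.** Let $\beta<1$, let $P(\xi_1>z)=z^{-\beta/2}$ for $z\ge1$, and take $h(x,y)=\min(x,y)$. Then $P(h>z)=z^{-\beta}$ and $b_r=r^{2/\beta}$, as in [FPW1]. But $rp_1=\varepsilon^{-\beta/2}$ wherever $p_1>0$, so (A) fails.

Let $(s_i,z_i)$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $ds\,\frac\beta2z^{-1-\beta/2}dz$. Condition (C) holds with
$$W(f)=\sum_{i<j}f(s_i)f(s_j)\min(z_i,z_j).$$
Indeed, the terms exceeding $\varepsilon$ converge by Poisson convergence of the points $(i/r,\xi_i/b_r)$, and the remaining terms have $L^1$ norm $O(\varepsilon^{1-\beta})$. So Theorem 1 gives functional convergence for every walk of type I or II, although $W$ is not the Lévy sheet process $W^Z$.
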